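\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\Vaug}{V_{\mathrm{aug}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Estimation of Marginal Treatment Effects\\ Under Arbitrary Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baseline covariates can sharpen the estimate of a marginal treatment effect in a randomized trial. W\"uthrich and Hothorn found that adjustment in their joint model does not increase the asymptotic variance of Cohen's $d$. Their result concerns a normal outcome, one normal covariate, two equal arms and a Gaussian copula. They left open what happens when the copula is wrong.

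We show that their estimator can then be worse than no adjustment, and we construct one that needs only the marginal transformation model of the unadjusted analysis. It covers continuous, binary, ordinal and right-censored outcomes, parametric or unspecified transformation functions, any number of arms and covariates, and any dependence between covariates and outcome. Asymptotically it is never worse than the efficient unadjusted estimator, uniformly over that dependence. It also attains the exact local asymptotic minimax risk at every distribution, with no smoothness or nondegeneracy condition on the dependence.

We characterize when the gain is zero, and we find the sharp factor by which optimal augmentation of the usual estimator can fall short. This factor is unbounded. For Cohen's $d$ under a Gaussian copula we give the optimal variance in closed form. The result corrects the earlier formula and shows that, in this case, dropping the copula assumption costs nothing.
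\end{abstract}

\noindent\emph{Keywords:} covariate adjustment, transformation model, copula misspecification, semiparametric efficiency, local asymptotic minimax, randomized trial.

\section{Introduction}

The primary analysis of a randomized trial usually compares the outcome distributions of the arms through one number, such as a standardized mean difference, an odds ratio or a hazard ratio. Randomization identifies this \emph{marginal treatment effect} without covariates. Prognostic and predictive covariates can make the estimate more precise. They cannot simply be added to a regression, because these effect measures are noncollapsible. Regulators also ask that adjustment should need little beyond the assumptions of the unadjusted analysis \citep{FDA}.

Two kinds of method keep the marginal estimand. The first models outcome and covariates jointly. Nonparanormal adjusted marginal inference \citep[NAMI,][]{DH} links a marginal transformation model to the covariates through a Gaussian copula. \citet{WH} let the copula depend on the arm (NAMI-HTE). For a normal outcome and one normal covariate in a balanced trial, they derive a variance formula for Cohen's $d$ and conclude that adjustment is never worse. They name robustness to misspecification and the comparison with augmentation as open questions. \citet{WBD} obtain an exact randomization test of the sharp null hypothesis for NAMI, but leave the estimator unchanged. Copula likelihoods are in general sensitive to the choice of copula \citep{PS}. For parametric margins, \citet{MPP} avoid this choice with an efficient sieve estimator, under a smooth copula density and conditions on the rate of convergence.

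The second kind of method subtracts a mean-zero function of covariates and arm from an unadjusted estimator. Following \citet{RRZ}, \citet{ZTD} describe the influence functions available in this way. \citet{LT} and \citet{YSY} treat the hazard ratio, and \citet{WY} use a growing number of covariate moments. Optimal augmentation cannot increase the asymptotic variance. In practice the unadjusted estimator is fixed first, but the best unadjusted estimator need not be the best one to augment. With an unspecified transformation function, the right choice solves an infinite-dimensional problem that involves the unknown dependence.

We give one estimator for marginal transformation models that (i) is valid without any assumption on the covariates beyond randomization, (ii) is asymptotically never worse than the unadjusted analysis, uniformly over all dependence structures, and (iii) is locally asymptotically minimax at every distribution. The variational expression for its variance is the one suggested by the theory of \citet{ZTD}. Our contribution is to prove that this value is a lower bound and is attained at every distribution, to compare it sharply with augmentation, and to evaluate it in the NAMI-HTE model.

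The construction combines three classical ideas: generalized least squares on transformed distribution functions \citep{HT,Hsieh}, weighted least squares adjustment for covariate imbalance \citep{Koch}, and a small pilot sample \citep{Bickel}. Efficiency under marginal constraints was studied by \citet{BRW}, for joint laws bounded below by a multiple of the product of their margins. Our lower bound creates this property by mixing, so it need not be assumed.

Section~\ref{sec:example} illustrates the problem. Section~\ref{sec:methods} states the main results and applies them to each outcome type, and Section~\ref{sec:discussion} discusses their scope. All proofs are in the appendices.

\section{Motivating example}\label{sec:example}

Consider a balanced trial with an uncensored time-to-event outcome and no marginal effect. A baseline marker has latent normal correlation $\rho$ with the outcome under treatment and $-\rho$ under control. \citet{WH} identified this as the worst case for Cohen's $d$, in which adjustment gains nothing.

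For the log-hazard ratio the marker is informative. Extreme marker values predict extreme event times in both arms, and the Cox score treats very early and very late events asymmetrically. Optimal augmentation of the Cox estimator removes part of the variance, but the remainder stays bounded away from zero as $\rho\to1$. Maximizing the Gaussian copula likelihood is another option, but it rests on an assumption that randomization does not supply.

We proceed differently. Under proportional hazards, each time point $y$ gives an estimator of the same log-hazard ratio: the difference between the two distribution functions at $y$ on the complementary log-log scale. The Cox estimator is asymptotically a weighted average of these. Its weights are best when the marker is ignored, but the marker predicts the errors of other weighted averages much better. Choosing the weights and the augmentation together drives the asymptotic variance to zero as $\rho\to1$ (Lemma~\ref{lem:surv}), without knowledge of the copula.

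\section{Methods}\label{sec:methods}

\subsection{Univariate transformation models}

We observe $n$ independent copies of $(O,X,W)$. The arm $W\in\{0,\dots,K\}$ has known probabilities $\pi_w>0$ and is independent of the covariates $X$. The outcome $Y\in(-\infty,\infty]$ follows the transformation model \citep{HMB}
\begin{equation}\label{eq:model}
F_w(y)=\Prob(Y\le y\mid W=w)=G\bigl(h(y)-\tau_w\bigr),\qquad y\in\R,\quad \tau_0=0 .
\end{equation}
The estimand is $\tau=\tau_1$. The function $h:\R\to[-\infty,\infty]$ is nondecreasing, right-continuous and finite somewhere. Step functions give binary and ordinal outcomes. The observed outcome is $O=(T,\Delta)$, where $T=\min(Y,C)$ and $\Delta=1(Y\le C)$ for a censoring time $C$. We assume the following.

\begin{itemize}
\item[(A1)] The known distribution function $G$ has a positive log-concave density $g$, with $g'$ bounded and continuous and $\int g'^2/g<\infty$.
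\item[(A2)] The function $h$ is either \emph{unspecified} or \emph{parametric}. In the parametric case the sets $\{h=-\infty\}$ and $\{h=\infty\}$ are fixed, and elsewhere $h=\sum_{i\le q}\vartheta_ia_i$ for known $a_i$ and $\vartheta$ in an open set. The laws $F_w$ are then required to be differentiable in quadratic mean (DQM) in $(\vartheta,\tau_1,\dots,\tau_K)$.
\item[(A3)] Given $W$, the time $C$ is independent of $Y$, and $\Prob(C=\infty\mid W)>0$. Its law is otherwise unknown.
\end{itemize}

The probit, logit and complementary log-log links satisfy (A1). Assumption (A3) includes uncensored data. It also includes the usual analysis up to a horizon $y^*$ with $\Prob(C\ge y^*\mid W)>0$, by recoding $Y>y^*$ and $C\ge y^*$ as $\infty$. We write $\cH$ for the space of all real functions if $h$ is unspecified, and for the span of the $a_i$ if $h$ is parametric.

Let $\LL$ be the Hilbert space of square-integrable functions $s(O,X,W)$ with $\E(s\mid W)=0$, with inner product $\langle s,s'\rangle=\E(ss')$. Let $\LL_O$ be the subspace of functions of $(O,W)$. A \emph{marginal path} is a curve in the above model, indexed by $t$ and passing through the truth at $t=0$, along which the laws of $Y$ and $C$ in each arm are DQM at $t=0$ and $\tau$ has a derivative $\dot\tau$ there. Its \emph{score} $v\in\LL_O$ is the score of the induced law of $(O,W)$. The unadjusted influence functions form the closed affine set
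\[
\cG=\{\phi\in\LL_O:\ \langle\phi,v\rangle=\dot\tau\ \text{for every marginal path}\}.
\]
Let $\phi_0$ be its element of least norm. Then $V_0=\|\phi_0\|^2$ is the variance of the efficient unadjusted estimator. Throughout, the variance of an estimator means the asymptotic variance of $\sqrt n$ times its error.

\subsection{Joint models without a copula}

The covariates take values in any standard Borel space, for example $\R^p$ or $\R^{\mathbb N}$. Let $\cP$ be the set of all laws of $(O,X,W)$ under which $X$ is independent of $W$ and the law of $(O,W)$ arises from \eqref{eq:model} and (A1)--(A3). The dependence between $O$ and $X$ is unrestricted. It may differ between arms and may even be deterministic.

\subsubsection{Definition of the optimal variance}

Let $\BB\subset\LL$ consist of the functions of $(X,W)$ with conditional mean zero given $X$. These are the augmentation terms. The orthogonal projection onto $\BB$ is $\Pi s=\E(s\mid X,W)-\E(s\mid X)$. Define
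\begin{equation}\label{eq:Vstar}
\Vaug=\|\phi_0-\Pi\phi_0\|^2,\qquad V^\star=\inf_{\phi\in\cG}\|\phi-\Pi\phi\|^2 .
\end{equation}
Thus $\Vaug$ is the variance of the optimally augmented efficient unadjusted estimator, and
\[
V^\star\le\Vaug\le V_0 .
\]

\subsubsection{Estimator construction}

For a law $Q$ of $O$, put
\[
r(s)=Q(T\ge s),\qquad \bar r(s)=r(s)-Q(T=s,\Delta=1),\qquad d\Lambda(s)=Q(T\in ds,\Delta=1)/r(s),
\]
and let $S(y)=1-F(y)$ be the product integral $\prod_{s\le y}\{1-d\Lambda(s)\}$. For the law $Q_w$ of $O$ in arm $w$ this gives $F_w$. For an empirical law it gives the Kaplan--Meier estimator. The corresponding influence function is
\begin{equation}\label{eq:xi}
\xi_y(O)=S(y)\left\{\frac{\Delta\,1(T\le y)}{\bar r(T)}-\int_{s\le\min(T,y)}\frac{d\Lambda(s)}{\bar r(s)}\right\},
\end{equation}
written $\xi_{w,y}$ in arm $w$. Without censoring it equals $1(Y\le y)-F_w(y)$.

Fix a dense sequence of distinct cutpoints $y_1,y_2,\dots$ in $\R$. Call $y_k$ \emph{usable} if $h(y_k)$ is finite. Fix covariate features $f_1,f_2,\dots$ with values in $[-1,1]$ whose span is dense in $L^2$ of every covariate law. The indicators of a countable generating algebra are one choice. A \emph{contrast} is a finitely supported array $(c,b)=(c_{wk},b_{wj})$ such that
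\begin{equation}\label{eq:contrast}
\sum_{w,k}c_{wk}\{a(y_k)-t_w\}=t_1,\qquad \sum_w b_{wj}=0
\end{equation}
for all $a\in\cH$, all $(t_0,\dots,t_K)$ with $t_0=0$, and all $j$. It is usable if it involves only usable cutpoints. The simplest example has $c_{0k}=1$ and $c_{1k}=-1$ at one cutpoint. A contrast defines the estimator
\begin{equation}\label{eq:est}
\hat\tau(c,b)=\sum_{w,k}c_{wk}\,G^{-1}\bigl(\hat F_w(y_k)\bigr)+\sum_{w,j}b_{wj}\,\bar f_{wj},
\end{equation}
where $\hat F_w$ is the Kaplan--Meier estimator and $\bar f_{wj}$ the mean of $f_j(X)$ in arm $w$. For a usable contrast the influence function is $\psi_{c,b}=\psi_W/\pi_W$, where
\[
\psi_w=\sum_k c_{wk}\frac{\xi_{w,y_k}(O)}{g\bigl(G^{-1}(F_w(y_k))\bigr)}+\sum_j b_{wj}\{f_j(X)-\E f_j(X)\}.
\]
The variance under $P$ is $V_P(c,b)=\|\psi_{c,b}\|^2=\sum_w\Var(\psi_w\mid W=w)/\pi_w$.

Let $m=\lceil\log n\rceil$. The first $n_1=\lceil n/\log n\rceil$ patients form a pilot sample, and the other $n_2=n-n_1$ form the main sample.
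\begin{enumerate}
\item Retain those $y_k$, $k\le m$, at which the pilot estimates of $F_w(y_k)$ and $Q_w(T>y_k)$ are at least $1/m$ in every arm.
\item Let $\tilde V(c,b)$ be $V_P(c,b)$ with the law in each arm replaced by its pilot empirical law. Minimize $\tilde V$ over the contrasts that use only retained cutpoints and $f_1,\dots,f_m$ and have $\sum|c_{wk}|+\sum|b_{wj}|\le m$. Let $(\tilde c,\tilde b)$ be the minimizer of least Euclidean norm.
\item Compute $\hat\tau=\hat\tau(\tilde c,\tilde b)$ from the main sample, and put $\hat V=\tilde V(\tilde c,\tilde b)+1/m$.
\end{enumerate}
Step 2 is a convex quadratic program. If a step is undefined, set $\hat\tau=0$ and $\hat V=\infty$.

\subsubsection{Optimality}

Let $\ell\ge0$ be a bounded, continuous, even loss function that is nondecreasing on $[0,\infty)$. For a standard normal $Z$ and an estimator $\check\tau$, put
\[
\cR(V)=\E\,\ell\bigl(\sqrt V Z\bigr),\qquad \cR_n(\check\tau,P)=\E_P\,\ell\bigl(\sqrt n\{\check\tau-\tau(P)\}\bigr).
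\]
Let $B_\delta(P)$ be the set of laws in $\cP$ within total variation distance $\delta$ of $P$. Let $\cP(P)$ be the set of laws in $\cP$ that give $(O,W)$ the same law as $P$ does.

\begin{theorem}[Never worse and locally minimax at every distribution]\label{thm:main}
Assume \textup{(A1)--(A3)}, and let $P\in\cP$ be arbitrary.
\begin{itemize}
\item[\textup{(a)}] Under $P$, $\sqrt n(\hat\tau-\tau)\to\mathcal N(0,V^\star)$ in distribution and $\hat V\to V^\star$ in probability.
\item[\textup{(b)}] No estimator does better. With the infimum taken over all estimators,
\[
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\,\inf_{\check\tau}\sup_{P'\in B_\delta(P)}\cR_n(\check\tau,P')
=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{P'\in B_\delta(P)}\cR_n(\hat\tau,P')=\cR(V^\star).
\]
\item[\textup{(c)}] Adjustment is never worse, uniformly over all covariate laws and dependence structures:
\[
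\limsup_{n\to\infty}\sup_{P'\in\cP(P)}\cR_n(\hat\tau,P')\le\cR(V_0).
\]
\item[\textup{(d)}] Wald intervals are valid uniformly over the whole model. For $\alpha\in(0,1)$,
\[
\liminf_{n\to\infty}\inf_{P'\in\cP}P'\Bigl(|\hat\tau-\tau(P')|\le\Phi^{-1}(1-\alpha/2)\,(\hat V/n_2)^{1/2}\Bigr)\ge1-\alpha .
\]
\end{itemize}
\end{theorem}

Taking the covariate space to be $\R^{\mathbb N}$ makes (c) and (d) uniform in the number of covariates as well.

\subsubsection{Size of the efficiency gain}

Let $R^2=1-\Vaug/V_0$ be the fraction of variance removed by augmentation alone. Let $\varrho$ be the supremum of $\|\Pi\phi\|$ over $\phi\in\LL_O$ with $\|\phi\|=1$. It is at most the largest maximal correlation between $O$ and $X$ within an arm.

\begin{theorem}[Comparison with no adjustment and with augmentation]\label{thm:gain}
For every $P\in\cP$, we have $V^\star=V_0$ if and only if $\E(\phi_0\mid X,W)$ does not depend on $W$. If $\varrho<1$, then
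\begin{equation}\label{eq:gain}
\frac{1-\varrho^2}{1-\varrho^2+R^2}\le\frac{V^\star}{V_0}\le1-R^2,
\qquad
\frac{\Vaug}{V^\star}\le\frac{(2-\varrho^2)^2}{4(1-\varrho^2)} .
\end{equation}
For the probit, logit and complementary log-log links with $h$ unspecified, and for every $\varrho\in(0,1)$, there is a two-arm trial in which the first and last inequalities are equalities.
\end{theorem}

The last bound is the Kantorovich constant, familiar from the comparison of ordinary and generalized least squares. It tends to infinity as $\varrho\to1$. The optimally augmented Cox or proportional odds estimator can therefore have arbitrarily low efficiency relative to $\hat\tau$.

\subsection{Specific model applications}

\subsubsection{Continuous outcomes}

Suppose that $Y$ is continuous and uncensored, that $X$ has $p$ continuous components, and that the data follow the Gaussian copula of NAMI-HTE. That is, in each arm $U=\Phi^{-1}(F_W(Y))$ and the normal scores of the covariates have a nonsingular joint normal law. Let $\Sigma_X$ be the correlation matrix of these scores and $\rho_w$ the vector of their correlations with $U$ in arm $w$. Put $\kappa_{ww'}=\rho_w^\top\Sigma_X^{-1}\rho_{w'}$ and define the positive definite matrices
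\[
\Gamma_k=\diag\bigl((1-\kappa_{ww}^k)/\pi_w\bigr)+\bigl(\kappa_{ww'}^k\bigr)_{w,w'},\qquad k\ge1 .
\]
Expand $\phi\in\LL_O$ in orthonormal Hermite polynomials as $\phi=\pi_W^{-1}\sum_{k\ge1}\phi_{Wk}H_k(U)$, and let $\bphi_k=(\phi_{0k},\dots,\phi_{Kk})^\top$. Appendix~\ref{app:lemmas} shows that
\begin{equation}\label{eq:hermite}
\|\phi-\Pi\phi\|^2=\sum_{k\ge1}\bphi_k^\top\Gamma_k\bphi_k .
\end{equation}
This holds for every link and every $\tau$. Cohen's $d$ corresponds to $G=\Phi$ and affine $h$.

\begin{lemma}[Variance of Cohen's $d$ with any number of covariates and arms]\label{lem:cohen}
Let $G=\Phi$ and $h(y)=\vartheta_1+\vartheta_2y$, and put $\mathbf d=(-1,1,0,\dots,0)^\top$. Under the Gaussian copula,
\begin{equation}\label{eq:cohen}
V^\star=\mathbf d^\top\Gamma_1\mathbf d+\frac{\tau^2}{2\,\one^\top\Gamma_2^{-1}\one}.
\end{equation}
If the covariates are normal, this is also the variance of the NAMI-HTE maximum likelihood estimator with affine transformation functions.
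\end{lemma}

The first term is the usual variance of the regression-adjusted mean difference \citep{YSYZ}. The lemma shows that $\hat\tau$, which does not assume the copula, is as precise as the likelihood estimator that does. For one covariate and two equal arms with $n=2N$, formula \eqref{eq:cohen} gives
\begin{equation}\label{eq:se}
\mathrm{SE}(\tau)^2=\frac1N\left[2-\frac{(\rho_0+\rho_1)^2}{2}+\frac{\tau^2}{4}\left\{1-\frac{(\rho_1^2-\rho_0^2)^2}{4-(\rho_0^2+\rho_1^2)^2}\right\}\right].
\end{equation}

This agrees with Lemmas 3 and 4 of \citet{WH} when $|\rho_0|=|\rho_1|$, but not in general. In their notation $\rho_w=-(\lambda+w\gamma)/\{1+(\lambda+w\gamma)^2\}^{1/2}$. Their derivation gives the covariate a variance proportional to $1+(\lambda+w\gamma)^2$ in arm $w$, whereas randomization makes it the same in both arms. At $\tau=\lambda=0$ and $\gamma=1$, their value of $N\,\mathrm{SE}^2$ is $5/3$ and the correct value is $7/4$. By \eqref{eq:se}, their conclusion that adjustment is never worse does hold in their model. It fails once the copula is wrong.

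\begin{lemma}[The likelihood estimator can be worse than no adjustment]\label{lem:fail}
For every $\tau\ne0$ there is a balanced two-arm trial with $Y\mid W=w\sim\mathcal N(\tau w,1)$ and one standard normal covariate in which the NAMI-HTE maximum likelihood estimator with affine transformation functions has variance strictly larger than $V_0=4+\tau^2/2$.
\end{lemma}

\subsubsection{Ordinal and binary outcomes}

For an uncensored outcome with $M$ categories, two arms and unspecified $h$, each of the $M-1$ dichotomizations gives an estimator of $\tau$. Let $\Omega$ be the covariance matrix of their optimally augmented influence functions. If $\Omega$ is nonsingular, \eqref{eq:Vstar} and Lemma~\ref{lem:scores} below give $V^\star=(\one^\top\Omega^{-1}\one)^{-1}$. For a binary outcome there is only one dichotomization, so $V^\star=\Vaug$ and we recover the known bound for the marginal log-odds ratio.

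\subsubsection{Survival outcomes}

With the complementary log-log link, \eqref{eq:model} is the marginal proportional hazards model. Theorem~\ref{thm:main} covers the Cox and Weibull versions at every $\tau$, with censoring. The next lemma evaluates the example of Section~\ref{sec:example}.

\begin{lemma}[Efficiency gain with an unspecified transformation function]\label{lem:surv}
Let $h$ be unspecified and $\tau=0$. Consider two equal arms, a continuous uncensored outcome and one continuous covariate under the Gaussian copula. Put $J=-(g'/g)(h(Y))$, $p_k=\{\E(JH_k(U))\}^2/\E J^2$ and $e_k=1-(\rho_0^k+\rho_1^k)^2/4$. Then
\[
\frac{\Vaug}{V_0}=\sum_{k\ge1}p_ke_k,\qquad \frac{V^\star}{V_0}=\Bigl(\sum_{k\ge1}\frac{p_k}{e_k}\Bigr)^{-1}.
\]
For the complementary log-log link and $\rho_1=-\rho_0\to1$, we have $\Vaug/V_0\ge p_1>0$ while $V^\star/V_0\to0$.
\end{lemma}

\section{Discussion}\label{sec:discussion}

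The guarantee that covariate adjustment is never worse needs neither normality nor a copula. For the NAMI-HTE likelihood estimator it does depend on the copula. The estimator constructed here has the guarantee for every dependence structure, and its variance cannot be improved in the local minimax sense. For Cohen's $d$ it matches the likelihood estimator when the latter is correctly specified. We do not claim this for other links.

The results have limits. They are asymptotic and assume simple randomization. The pilot size and the value of $m$ were chosen to give a short uniform proof, and we have not studied performance in small trials. Only right censoring is treated. If censoring is also known to be independent of the covariates, as in \citet{LT}, the model is smaller than $\cP$ and further gains may be possible.

The marginal model \eqref{eq:model} is assumed to hold. When it fails, different contrasts estimate different quantities, and $\hat\tau$ need not share the limit of the unadjusted estimator. Plain augmentation preserves that limit, and Theorem~\ref{thm:gain} gives the sharp worst-case price of this protection. For testing equality of the outcome distributions across all arms the issue does not arise, since this hypothesis satisfies \eqref{eq:model} when $h$ is unspecified.

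\begin{thebibliography}{99}\small
\bibitem[Andersen et~al.(1993)]{ABGK} Andersen PK, Borgan \O, Gill RD, Keiding N (1993). \emph{Statistical Models Based on Counting Processes}. Springer.
\bibitem[Bickel(1982)]{Bickel} Bickel PJ (1982). On adaptive estimation. \emph{Annals of Statistics} 10, 647--671.
\bibitem[Bickel et~al.(1991)]{BRW} Bickel PJ, Ritov Y, Wellner JA (1991). Efficient estimation of linear functionals of a probability measure $P$ with known marginal distributions. \emph{Annals of Statistics} 19, 1316--1346.
\bibitem[Chen et~al.(2011)]{CGS} Chen LHY, Goldstein L, Shao QM (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\bibitem[Dandl and Hothorn(2026)]{DH} Dandl S, Hothorn T (2026). Nonparanormal adjusted marginal inference. arXiv:2503.01657.
\bibitem[FDA(2023)]{FDA} FDA (2023). \emph{Adjusting for Covariates in Randomized Clinical Trials for Drugs and Biological Products}. Guidance for Industry.
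\bibitem[Hothorn et~al.(2018)]{HMB} Hothorn T, M\"ost L, B\"uhlmann P (2018). Most likely transformations. \emph{Scandinavian Journal of Statistics} 45, 110--134.
\bibitem[Hsieh(1996)]{Hsieh} Hsieh F (1996). Empirical process approach in a two-sample location-scale model with censored data. \emph{Annals of Statistics} 24, 2705--2719.
\bibitem[Hsieh and Turnbull(1996)]{HT} Hsieh F, Turnbull BW (1996). Nonparametric and semiparametric estimation of the receiver operating characteristic curve. \emph{Annals of Statistics} 24, 25--40.
\bibitem[Koch et~al.(1998)]{Koch} Koch GG, Tangen CM, Jung JW, Amara IA (1998). Issues for covariance analysis of dichotomous and ordered categorical data from randomized clinical trials and non-parametric strategies for addressing them. \emph{Statistics in Medicine} 17, 1863--1892.
\bibitem[Lu and Tsiatis(2008)]{LT} Lu X, Tsiatis AA (2008). Improving the efficiency of the log-rank test using auxiliary covariates. \emph{Biometrika} 95, 679--694.
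\bibitem[Medovikov et~al.(2024)]{MPP} Medovikov I, Panchenko V, Prokhorov A (2024). Efficient estimation of parameters in marginals in semiparametric multivariate models. arXiv:2401.17334.
\bibitem[Prokhorov and Schmidt(2009)]{PS} Prokhorov A, Schmidt P (2009). Likelihood-based estimation in a panel setting: robustness, redundancy and validity of copulas. \emph{Journal of Econometrics} 153, 93--104.
\bibitem[Robins et~al.(1994)]{RRZ} Robins JM, Rotnitzky A, Zhao LP (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association} 89, 846--866.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart AW (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wu and Ying(2011)]{WY} Wu X, Ying Z (2011). An empirical likelihood approach to nonparametric covariate adjustment in randomized clinical trials. arXiv:1108.0484.
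\bibitem[W\"uthrich et~al.(2026)]{WBD} W\"uthrich L, Baillie M, Dandl S (2026). Randomization-based nonparanormal adjusted marginal inference. arXiv:2611.22542.
\bibitem[W\"uthrich and Hothorn(2026)]{WH} W\"uthrich L, Hothorn T (2026). Joint estimation of marginal and heterogeneous treatment effects. arXiv:2605.23691.
\bibitem[Ye et~al.(2023)]{YSYZ} Ye T, Shao J, Yi Y, Zhao Q (2023). Toward better practice of covariate adjustment in analyzing randomized clinical trials. \emph{Journal of the American Statistical Association} 118, 2370--2382.
\bibitem[Ye et~al.(2024)]{YSY} Ye T, Shao J, Yi Y (2024). Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. \emph{Biometrika} 111, 691--705.
\bibitem[Zhang et~al.(2008)]{ZTD} Zhang M, Tsiatis AA, Davidian M (2008). Improving efficiency of inferences in randomized clinical trials using auxiliary covariates. \emph{Biometrics} 64, 707--715.
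\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We first show that contrasts approximate every influence function. We then prove the lower bound and analyze the estimator. The letter $L$ denotes constants that depend only on $G$ and the $\pi_w$. We use the fact that DQM is preserved when only a function of the data is observed, and that the new score is the conditional expectation of the old one \citep[Section~25.5]{vdV}.

\subsection*{Approximation by contrasts}

\begin{lemma}\label{lem:scores}
Let $v\in\LL_O$ and $\dot\tau\in\R$ satisfy $\langle v,\psi_{c,0}\rangle=\dot\tau$ for every usable contrast $(c,0)$. Then $v$ is a limit of scores of marginal paths along which the effect is $\tau+t\dot\tau$. Moreover, the functions $\psi_{c,0}$ form a dense subset of $\cG$.
\end{lemma}

\begin{proof}
\emph{Step 1: censoring.} Fix an arm and omit its index. Let $\eta=\Prob(C=\infty)>0$. For centered square-integrable $\zeta(Y)$ and $e(C)$, put $A\zeta=\E(\zeta\mid O)$ and $Be=\E(e\mid O)$. Since $\|A\zeta\|^2\ge\eta\|\zeta\|^2$, the range of $A$ is closed. It is orthogonal to the range of $B$, because
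\[
\E(A\zeta\mid C=x)=\E\{\zeta1(Y\le x)\}+\E\{\zeta1(Y>x)\}=0 .
\]

The two ranges span a dense subspace of the centered functions of $O$. To see this, let $u(O)$ satisfy $\E(u\mid Y)=\E(u\mid C)=0$. Write $u=u_1(Y)$ on $\{Y\le C\}$ and $u=u_0(C)$ otherwise, and put $I(y)=\int_{s\le y}u_1\,dF$. With $P_C$ the law of $C$, the two conditions read
\[
u_1(y)\Prob(C\ge y)=-\int_{x<y}u_0\,dP_C\quad(F\text{-a.e.}),\qquad u_0(x)S(x)=-I(x)\quad(P_C\text{-a.e.}).
\]
If $S(y_0)>0$, they give $|I(y)|\le\{\eta S(y_0)\}^{-1}\int_{x<y}|I|\,dP_C$ for $y\le y_0$. As $I$ is bounded, iteration yields $I=0$ there. Hence $u=0$ almost surely on $\{C<Y\}$, and then $u_1=0$.

Therefore $v=A\zeta+v_C$ in each arm, where $v_C$ is a limit of functions $Be$ with $e$ bounded. These functions are the scores of the censoring paths $(1+te)P_C$. It remains to approximate $(\zeta_0,\dots,\zeta_K)$ by scores for $Y$.

Let $dM^Y(s)=1(Y\in ds)-1(Y\ge s)\,d\Lambda(s)$. Since $\bar r(s)=\Prob(C\ge s)S(s)$, formula \eqref{eq:xi} reads
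\[
\xi_y=S(y)\int_{s\le y}\frac{1(C\ge s)}{\Prob(C\ge s)}\frac{dM^Y(s)}{S(s)} .
\]
Thus $\E(\xi_y\mid C)=0$. Using $d(1/S)=d\Lambda/S$, also $\E(\xi_y\mid Y)=1(Y\le y)-F(y)$. Consequently
\begin{equation}\label{eq:pair}
\E(v\,\xi_{w,y}\mid W=w)=\int_{s\le y}\zeta_w\,dF_w .
\end{equation}

\emph{Step 2: linear algebra.} For usable $y_k$, let $d_{wk}$ be the integral \eqref{eq:pair} at $y_k$ divided by $g(h(y_k)-\tau_w)$. The hypothesis says that $\sum c_{wk}d_{wk}=\dot\tau$ for all usable contrasts. Suppose a finitely supported array annihilates all arrays $(a(y_k)-t_w)$ in \eqref{eq:contrast}. Adding it to a contrast gives a contrast, so it annihilates $(d_{wk})$ too. It follows that
\begin{equation}\label{eq:direction}
\int_{s\le y_k}\zeta_w\,dF_w=g\bigl(h(y_k)-\tau_w\bigr)\{a(y_k)-\dot\tau_w\}
\end{equation}
for some $a\in\cH$ and constants $\dot\tau_w$ with $\dot\tau_0=0$. In the parametric case this holds because the arrays $(a(y_k)-t_w)$ form a finite-dimensional space. In the unspecified case it holds because the annihilating arrays force $d_{0k}-d_{wk}$ to be free of $k$. A one-cutpoint contrast shows that $\dot\tau_1=\dot\tau$.

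A centered function of $Y$ is determined by its integrals over $(-\infty,y_k]$ at the usable cutpoints. In the parametric case, write $a=\sum\dot\vartheta_ia_i$. Then \eqref{eq:direction} identifies $\zeta_w$ as the score of the path $(\vartheta+t\dot\vartheta,\tau_w+t\dot\tau_w)$, which proves the first assertion in that case.

\emph{Step 3: unspecified $h$.} Put $g_w=g(\cdot-\tau_w)$ and $h^-(z)=\inf\{y:h(y)\ge z\}$. In arm $w$ we may write $Y=h^-(\tilde Y)$, where $\tilde Y$ has density $g_w$, so that $\{Y\le y\}=\{\tilde Y\le h(y)\}$. For a locally absolutely continuous function $\alpha$, put
\[
D_w\alpha=\{g_w(\alpha-\dot\tau_w)\}'/g_w .
\]
If $\alpha$ is smooth with compact support, then $(h+t\,\alpha\circ h,\ \tau_w+t\dot\tau_w)$ lies in the model for small $t$. It corresponds to the distribution function $G(z+t\alpha(z)-\tau_w-t\dot\tau_w)$ for $\tilde Y$. This family is DQM with score $D_w\alpha$. Indeed, outside a compact set it is a location family with finite information, and on that set its density is positive and continuously differentiable in $t$. The score for $Y$ is $\E\{D_w\alpha(\tilde Y)\mid Y\}$.

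Now define
\[
\alpha_w(z)=\dot\tau_w+\frac1{g_w(z)}\int_{-\infty}^z(\zeta_w\circ h^-)\,g_w .
\]
Then $D_w\alpha_w=\zeta_w\circ h^-$. By \eqref{eq:direction}, all the $\alpha_w$ agree at the finite points $h(y_k)$. Log-concavity makes $g\circ G^{-1}$ concave, so $\min(G,1-G)\le Lg$. Since $\zeta_w$ is centered, $|\alpha_w(z)-\dot\tau_w|$ is at most $L$ times the average of $|\zeta_w\circ h^-|$ over the smaller tail of $g_w$ at $z$. Hardy's inequality in the variable $G(z-\tau_w)$ gives $\alpha_w\in L^2(g_w)$.

Let $\chi_j$ be smooth compactly supported functions with values in $[0,1]$, equal to one on $[-j,j]$, with $|\chi_j'|\le1$. The function $(g_w\alpha_w)'/g_w=\zeta_w\circ h^-+\dot\tau_wg_w'/g_w$ lies in $L^2(g_w)$. Hence
\[
D_w(\chi_j\alpha_w)-D_w\alpha_w=(\chi_j-1)(g_w\alpha_w)'/g_w+\chi_j'\alpha_w\to0\quad\text{in }L^2(g_w).
\]
For compactly supported $\alpha$, the integral of $(D_w\alpha)g_w$ up to $h(y_k)$ is $g_w(h(y_k))\{\alpha(h(y_k))-\dot\tau_w\}$. So $\E(D_w\alpha\mid Y)$ depends on $\alpha$ only through the values $\alpha(h(y_k))$. In every arm, therefore,
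\[
\E\{D_w(\chi_j\alpha_0)\mid Y\}=\E\{D_w(\chi_j\alpha_w)\mid Y\}\to\zeta_w .
\]
Finally, $\chi_j\alpha_0$ has compact support and a square-integrable derivative. Mollifying it gives smooth $\alpha$ with $D_w\alpha$ arbitrarily close to $D_w(\chi_j\alpha_0)$ in all arms at once. This proves the first assertion.

\emph{Step 4: density.} Along a marginal path with score $v$, the right side of \eqref{eq:pair} is the derivative of $F_w(y)$. Differentiating the identity $\sum c_{wk}G^{-1}(F_w(y_k))=\tau$ shows that $\psi_{c,0}\in\cG$. These functions form an affine set; let $\cG'$ be its closure. Given $\phi\in\cG$, let $\phi'$ be its projection onto $\cG'$ and put $v=\phi-\phi'$. Then $\langle v,\cdot\rangle$ equals a constant $\dot\tau$ on $\cG'$. The first assertion and the definition of $\cG$ give $\langle v,\phi\rangle=\dot\tau=\langle v,\phi'\rangle$. Thus $v=0$.
\end{proof}

The covariate parts of the $\psi_{c,b}$ are dense in $\BB$: approximate a given element in arms $1,\dots,K$ by the centered features, and let \eqref{eq:contrast} determine arm $0$. With infima over usable contrasts, Lemma~\ref{lem:scores} therefore gives
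\begin{equation}\label{eq:inf}
V_0=\inf_cV_P(c,0),\qquad V^\star=\inf_{c,b}V_P(c,b).
\end{equation}

\subsection*{The lower bound}

The next lemma extends a marginal path to the joint model while keeping $X$ and $W$ exactly independent.

\begin{lemma}\label{lem:couple}
Let $P\in\cP$ and $\eps\in(0,1)$. Let $s\in\LL$ be bounded with $\Pi s=0$, and put $u=\E(s\mid X)$ and $v=\E(s\mid O,W)$. Take a marginal path with score $v'$. There is a curve $P_t\in\cP$, defined for small $|t|$, that follows this path in $(O,W)$ and has $P_0\in B_\eps(P)$. It is obtained by discarding a binary label from a curve that is DQM at $0$ with Fisher information
\[
(1-\eps)\|s\|^2+\eps\|u\|^2+\eps\|v+(v'-v)/\eps\|^2 .
\]
\end{lemma}

\begin{proof}
Work within one arm. Write $P$ for the law of $(X,O)$ in that arm, $\mu$ and $Q$ for its margins, and $Q_t$ for the path. Let $q_t$ be the density of the part of $Q_t$ that is absolutely continuous with respect to $Q$. Put $E_t=\{q_t\ge1-\eps/2\}$. By DQM, the singular part of $Q_t$ has mass $o(t^2)$ and $Q(E_t^c)\to0$. Moreover
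\[
(\eps/4)^2Q(E_t^c)\le\int_{E_t^c}(\sqrt{q_t}-1)^2dQ\le o(t^2)+t^2\int_{E_t^c}v'^2\,dQ=o(t^2).
\]

Define $\mu_t=(1+tu)\mu$ and $M_t=(1-\eps)(1+ts)1_{E_t}(O)\,P$. Since $\Pi s=0$, we have $\E(s\mid X,W)=u$. Let $A_t$ be $\mu_t$ minus the $X$-margin of $M_t$, and let $B_t$ be $Q_t$ minus the $O$-margin of $M_t$. For small $t$ both are nonnegative. Indeed, $A_t$ is $\eps\mu_t$ plus a nonnegative measure of mass $o(t^2)$. Likewise, $B_t$ has density $q_t-(1-\eps)(1+tv)\ge\eps/4$ on $E_t$, plus a nonnegative remainder of mass $o(t^2)$. They have the same total mass $\eps_t=\eps+o(t^2)$. Put
\[
P_t=M_t+A_t\otimes B_t/\eps_t .
\]
Its margins are exactly $\mu_t$ and $Q_t$. The law $\mu_t$ is the same in all arms, so the resulting law of $(O,X,W)$ lies in $\cP$. Also $P_0=(1-\eps)P+\eps\,\mu\otimes Q$.

Let the label record which of the two summands an observation comes from. Changes of mass $o(t^2)$ do not affect DQM. Hence $M_t$ has score $s$, and $A_t/\eps_t$ has score $u$. On $E_t$ the root density of $B_t/\eps$ is $\Xi(\sqrt{q_t},tv)$, where
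\[
\Xi(x,z)=\bigl[\{x^2-(1-\eps)(1+z)\}/\eps\bigr]^{1/2}.
\]
This function is differentiable at $(1,0)$. On the relevant range, $|\Xi-1|=|\Xi^2-1|/(\Xi+1)$ is at most a multiple of $|x-1|+|z|$, because $(x+1)/(\Xi+1)$ is bounded. So $1_{E_t}\{\Xi(\sqrt{q_t},tv)-1\}/t$ converges in probability to $\{v'-(1-\eps)v\}/(2\eps)$, and it is dominated by a family that converges in $L^2(Q)$. It therefore converges in $L^2(Q)$. Thus $B_t/\eps_t$ has score $v+(v'-v)/\eps$. Adding the information over labels and averaging over arms gives the claim.
\end{proof}

We now prove the lower bound in (b). It is trivial if $V^\star=0$, so assume $V^\star>0$. Let $\psi^\star$ be the element of least norm in the closure of $\cG+\BB$, and put $s=\psi^\star/V^\star$. Then $\|s\|^2=1/V^\star$, and $\langle s,\cdot\rangle=1$ on $\cG+\BB$. Hence $\Pi s=0$, and $v=\E(s\mid O,W)$ satisfies the hypothesis of Lemma~\ref{lem:scores} with $\dot\tau=1$.

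Choose marginal paths with effect $\tau+t$ and scores $v_j'\to v$. Choose bounded $s_j\to s$ in $\LL$ with $\Pi s_j=0$, by applying $1-\Pi$ to bounded approximations. Fix $\delta>0$ and $0<\eps<\min(\delta,1)$. Lemma~\ref{lem:couple} gives labeled curves whose informations satisfy
\[
I_j\to(1-\eps)\|s\|^2+\eps\|\E(s\mid X)\|^2+\eps\|v\|^2\in\bigl(0,(1+\eps)/V^\star\bigr].
\]
The local asymptotic minimax theorem \citep[Theorem~8.11]{vdV} states that, for a curve that is DQM at $0$ with information $I>0$ and for any estimators $\check t_n$ of $t$,
\[
\sup_{\mathcal A\subset\R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{x\in\mathcal A}\ \E_{x/\sqrt n}\,\ell(\sqrt n\,\check t_n-x)\ge\cR(1/I).
\]
Apply it to $\check t_n=\check\tau-\tau(P)$, which ignores the labels. For fixed $x$, the law $P_{x/\sqrt n}$ eventually lies in $B_\delta(P)$. So the limit inferior of the minimax risk over $B_\delta(P)$ is at least $\cR(1/I_j)$. Letting $j\to\infty$ and then $\eps\to0$ gives $\cR(V^\star)$.

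\subsection*{Analysis of the estimator}

For laws $Q,Q'$ of $O$, let $d(Q,Q')$ be the supremum of $|(Q-Q')(T\in I,\Delta=i)|$ over intervals $I$ and $i\in\{0,1\}$. For the empirical law $\hat Q$ of $n$ draws from $Q$, the Dvoretzky--Kiefer--Wolfowitz inequality gives $\E\,d(\hat Q,Q)^2\le L/n$. We need the standard Kaplan--Meier expansion with uniform constants.

\begin{lemma}\label{lem:km}
Let $Q(T>y)\ge\eta>0$. Then $|\xi_y|\le2\eta^{-2}$. If also $Q'(T>y)\ge\eta$, and primes denote quantities computed from $Q'$, then
\[
|F'(y)-F(y)|\le L\eta^{-2}d(Q,Q'),\qquad \sup|\xi_y'-\xi_y|\le L\eta^{-4}d(Q,Q').
\]
For the Kaplan--Meier estimator $\hat F$ based on $\hat Q$,
\[
\E\Bigl[\Bigl\{\hat F(y)-F(y)-\int\xi_y\,d\hat Q\Bigr\}^2\,1\{\hat Q(T>y)\ge\eta/2\}\Bigr]\le L\eta^{-7}n^{-2}.
\]
\end{lemma}

\begin{proof}
On $(-\infty,y]$ the functions $r$ and $\bar r$ are nonincreasing and at least $\eta$. This gives $\Lambda(y)\le1/\eta$ and the bound on $\xi_y$. Write $d=d(Q,Q')$. Both $|r-r'|$ and $|\bar r-\bar r'|$ are at most $2d$. For a function $\omega$ of bounded variation and a signed measure $\nu$ on an interval, $|\int\omega\,d\nu|$ is at most a constant times $(\sup|\omega|+\text{variation of }\omega)\sup_I|\nu(I)|$, with $I$ ranging over subintervals. So, uniformly on $(-\infty,y]$, passing from $Q$ to $Q'$ changes $\Lambda$ by at most $L\eta^{-2}d$ and $\int d\Lambda/\bar r$ by at most $L\eta^{-3}d$. Duhamel's equation \citep[Section~II.6]{ABGK} is
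\[
F'(y)-F(y)=\int_{s\le y}S'(s-)\frac{S(y)}{S(s)}\,d(\Lambda'-\Lambda)(s).
\]
Its integrand is a product of two monotone functions bounded by one. The two Lipschitz bounds follow.

Let $\bar M$ be the sample mean of the counting process martingales $\Delta1(T\le s)-\Lambda(\min(T,s))$. Its predictable variation has increments at most $n^{-1}d\Lambda$. On $\{\hat Q(T>y)\ge\eta/2\}$, Duhamel's equation expresses the remainder as
\[
\int_{s\le y}\frac{S(y)}{S(s)}\left\{\frac{\hat S(s-)}{\hat r(s)}-\frac{S(s-)}{r(s)}\right\}1\{\hat r(s)\ge\eta/2\}\,d\bar M(s).
\]
The integrand is predictable and bounded by $L\eta^{-3}d(\hat Q,Q)$. The martingale isometry completes the proof.
\end{proof}

Below, ``with high probability'' means with probability tending to one uniformly over $\cP$. By (A1) and $\min(G,1-G)\le Lg$, the first two derivatives of $G^{-1}$ are at most $Lm^3$ in absolute value on $[1/(4m),1-1/(4m)]$. Note also that $1-F_w(y)\ge Q_w(T>y)$.

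\emph{The pilot sample.} With high probability each arm has at least $\pi_wn_1/2$ pilot patients, and its empirical law is within $n^{-1/3}$ of $Q_w$ in the distance $d$. Let $\eta_k$ be the minimum of $F_w(y_k)$ and $Q_w(T>y_k)$ over all arms. By Lemma~\ref{lem:km}, for large $n$ every retained cutpoint then has $\eta_k\ge1/(2m)$, and every $y_k$ with $k\le m$ and $\eta_k\ge2/m$ is retained.

Consider the nonrandom set of cutpoints with $k\le m$ and $\eta_k\ge1/(2m)$, together with $f_1,\dots,f_m$. On this set the quadratic form $V_P$ has $O(m^2)$ coefficients. Each is a covariance of functions bounded by $m^L$. By Lemma~\ref{lem:km}, Chebyshev's inequality and a union bound, with high probability all plug-in coefficients are within $m^Ln^{-1/3}$ of their targets. The candidates in step 2 have $\ell_1$-norm at most $m$. So with high probability
\begin{equation}\label{eq:pilot}
|\tilde V(c,b)-V_P(c,b)|\le n^{-1/4}\quad\text{and}\quad\sup|\psi_{c,b}|\le m^L\qquad\text{for all candidates }(c,b).
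\end{equation}
If a candidate exists, write $V_n=V_P(\tilde c,\tilde b)$. Then
\begin{equation}\label{eq:oracle}
V_n\le V_P(c,b)+2n^{-1/4}\qquad\text{for all candidates }(c,b).
\end{equation}

\emph{The main sample.} Condition on a pilot sample with these properties for which a candidate exists. By \eqref{eq:model} and \eqref{eq:contrast}, the population version of \eqref{eq:est} equals $\tau$ exactly. Apply Lemma~\ref{lem:km} in each arm given the assignments, expand $G^{-1}$ to second order, and replace the arm sizes by $n_2\pi_w$. Each step leaves a remainder that is $O_P(m^L/n)$ uniformly over $\cP$. Hence
\[
\sqrt{n_2}\,(\hat\tau-\tau)=n_2^{-1/2}\sum_{i>n_1}\psi_{\tilde c,\tilde b}(O_i,X_i,W_i)+O_P(m^Ln^{-1/2}).
\]
For independent copies of a bounded centered variable $\psi$, the normalized sum is within Wasserstein-1 distance $L\sup|\psi|/\sqrt{n_2}$ of $\mathcal N(0,\E\psi^2)$ \citep[Chapter~4]{CGS}. So there is a coupling with a standard normal $Z$, independent of the pilot, such that with high probability
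\begin{equation}\label{eq:normal}
\bigl|\sqrt{n_2}\,(\hat\tau-\tau)-\sqrt{V_n}\,Z\bigr|\le n^{-1/4}.
\end{equation}

\emph{Conclusion.} Fix $\eps>0$. By \eqref{eq:inf} there is a usable contrast with $V_P(c,b)\le V^\star+\eps$. It is a candidate with probability tending to one. Since $V_n\ge V^\star$, \eqref{eq:oracle} gives $V_n\to V^\star$ in probability. Now \eqref{eq:pilot}, \eqref{eq:normal} and $n_2/n\to1$ prove (a).

For small $\delta$, Lemma~\ref{lem:km} shows that the numbers $\eta_k$ of this contrast stay bounded away from zero on $B_\delta(P)$, and that $V_{P'}(c,b)\le V^\star+2\eps$ there. The loss is bounded and uniformly continuous. So \eqref{eq:oracle} and \eqref{eq:normal} bound the limiting maximal risk of $\hat\tau$ over $B_\delta(P)$ by $\cR(V^\star+2\eps)$. Together with the lower bound, this proves (b).

For (c), use the same argument with a contrast satisfying $V_P(c,0)\le V_0+\eps$. Its variance and its numbers $\eta_k$ are constant on $\cP(P)$.

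For (d), the interval is the whole line if there is no candidate. Otherwise \eqref{eq:pilot} gives $\hat V\ge V_n+1/(2m)$ and $V_n\le m^L$ for large $n$. Thus $\hat V^{1/2}-V_n^{1/2}\ge m^{-L}$, which is of larger order than $n^{-1/4}$. The claim follows from \eqref{eq:normal}. \qed

\section{Proof of Theorem~\ref{thm:gain}}

Every $\phi\in\cG$ has $\langle\phi,\phi_0\rangle=V_0$. If $\Pi\phi_0=0$, then $V_0=\langle\phi-\Pi\phi,\phi_0\rangle\le\|\phi-\Pi\phi\|V_0^{1/2}$, so $V^\star=V_0$. If $\Pi\phi_0\ne0$, then $V^\star\le\Vaug<V_0$. This proves the first claim.

The operator $\mathsf A\phi=\E(\Pi\phi\mid O,W)$ on $\LL_O$ is self-adjoint with spectrum in $[0,\varrho^2]$. It satisfies $\|\phi-\Pi\phi\|^2=\langle\phi,(1-\mathsf A)\phi\rangle$ and $\langle\phi_0,\mathsf A\phi_0\rangle=R^2V_0$. On the spectrum, $(1-x)^{-1}\le1+x/(1-\varrho^2)$. For $\phi\in\cG$, the Cauchy--Schwarz inequality gives
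\[
V_0^2\le\langle\phi,(1-\mathsf A)\phi\rangle\,\langle\phi_0,(1-\mathsf A)^{-1}\phi_0\rangle\le\|\phi-\Pi\phi\|^2\,V_0\Bigl(1+\frac{R^2}{1-\varrho^2}\Bigr).
\]
This is the first inequality in \eqref{eq:gain}. The second is $V^\star\le\Vaug$. The last follows from the first and $(1-R^2)(1-\varrho^2+R^2)\le(2-\varrho^2)^2/4$.

For sharpness take two arms, $\tau=0$, a continuous uncensored outcome and unspecified $h$. Put $J=-(g'/g)(h(Y))$. The contrasts have $c_{1k}=-c_{0k}$ and $\sum_kc_{0k}=1$, and $\E\{J1(Y\le y)\}=-g(h(y))$. Centered step functions are dense among the centered functions of $Y$, so Lemma~\ref{lem:scores} gives
\begin{equation}\label{eq:null}
\cG=\Bigl\{\frac{W-\pi_1}{\pi_0\pi_1}\,\varphi(Y):\ \E\varphi^2<\infty,\ \E\varphi=0,\ \E(\varphi J)=1\Bigr\}.
\end{equation}
Here $\phi_0$ corresponds to $\varphi=J/\E J^2$.

The squared correlation between $J$ and $1\{h(Y)\le z\}$ is $g(z)^2/[G(z)\{1-G(z)\}\E J^2]$. It tends to zero as $z\to-\infty$, by the Cauchy--Schwarz inequality. At $z=0$ it equals $2/\pi$, $3/4$ and $1/(\mathrm e-1)$ for the three links. So it equals $1/2$ at some $z$. Let $\iota(Y)$ be the standardized indicator at this $z$. In both arms, let $X=\iota(Y)$ with probability $\varrho^2$ and $X=0$ otherwise, by an independent coin toss.

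For centered $\varphi$ we then have $\E\{\E(\varphi\mid X)^2\}=\varrho^2\{\E(\varphi\iota)\}^2$. Hence the norm of $\Pi$ on $\LL_O$ is $\varrho$, attained at $(W-\pi_1)\iota(Y)$, and $R^2=\varrho^2/2$. By \eqref{eq:null},
\[
\pi_0\pi_1V^\star=\min_{\E\varphi=0,\ \E(\varphi J)=1}\bigl[\E\varphi^2-\varrho^2\{\E(\varphi\iota)\}^2\bigr]
=\frac1{\E J^2}\Bigl\{\frac12+\frac1{2(1-\varrho^2)}\Bigr\}^{-1}.
\]
So $V^\star/V_0=2(1-\varrho^2)/(2-\varrho^2)$ and $\Vaug/V_0=(2-\varrho^2)/2$, which gives both equalities. \qed

\section{Proof of Lemmas~\ref{lem:cohen}--\ref{lem:surv}}\label{app:lemmas}

\paragraph{Proof of \eqref{eq:hermite}.}
Let $Z_w$ be the standardized linear regression of $U$ on the normal scores of $X$ in arm $w$. Mehler's formula gives $\E\{H_k(U)\mid X,W=w\}=\kappa_{ww}^{k/2}H_k(Z_w)$, read as zero if $\kappa_{ww}=0$. By the same formula, the covariance between these functions of $X$ for $(w,k)$ and $(w',k')$ is $1(k=k')\kappa_{ww'}^k$. Substituting in
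\[
\|\phi-\Pi\phi\|^2=\|\phi\|^2-\|\E(\phi\mid X,W)\|^2+\|\E(\phi\mid X)\|^2
\]
gives \eqref{eq:hermite}. \qed

\paragraph{Proof of Lemma~\ref{lem:cohen}.}
Write $Y\mid W=w\sim\mathcal N(\mu_w,\sigma^2)$, so that $\tau=(\mu_1-\mu_0)/\sigma$. The marginal scores are $\{\dot\mu_WH_1(U)+\sqrt2\,\dot\sigma H_2(U)\}/\sigma$, with $\dot\tau=(\dot\mu_1-\dot\mu_0-\tau\dot\sigma)/\sigma$. Hence $\phi\in\cG$ if and only if $\bphi_1=\mathbf d$ and $\one^\top\bphi_2=-\tau/\sqrt2$. The minimizer of \eqref{eq:hermite} has $\bphi_k=0$ for $k\ge3$ and $\bphi_2$ proportional to $\Gamma_2^{-1}\one$. This gives \eqref{eq:cohen}. For one covariate and two equal arms,
\[
\Gamma_k=\begin{pmatrix}2-\rho_0^{2k}&\rho_0^k\rho_1^k\\ \rho_0^k\rho_1^k&2-\rho_1^{2k}\end{pmatrix},
\]
and \eqref{eq:se} follows.

Now let $X$ be normal, and put $\psi^\star=\phi-\Pi\phi$ for the minimizer $\phi$. The NAMI-HTE model with affine transformation functions consists of normal laws for $(X,Y)$ in each arm, subject to linear restrictions: the mean and covariance of $X$ and the variance of $Y$ are common to all arms. Each score of this model is orthogonal to $\BB$ and projects to a marginal score. Its inner product with $\psi^\star$ is therefore $\dot\tau$.

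It remains to show that $\psi^\star$ is itself a score of this model. It is then the efficient influence function there, which is that of the maximum likelihood estimator. In each arm $\psi^\star$ is a centered quadratic polynomial in $(X,Y)$, and so it is the score of some change in the mean and covariance of that arm. Since $\Pi\psi^\star=0$, the induced change in the law of $X$ is the same in all arms. By polarizing \eqref{eq:hermite}, $\E\{\psi^\star H_2(U)\mid W=w\}$ is entry $w$ of $\Gamma_2\bphi_2$, which does not depend on $w$. So the induced change in the variance of $Y$ is also the same in all arms, as required. \qed

\paragraph{Proof of Lemma~\ref{lem:fail}.}
Let $U$ be standard normal and independent of $W$. Put $Y=\tau W+U$ and $\tilde W=2W-1$. The variable $U'=\Phi^{-1}\{2\Phi(|U|)-1\}$ is standard normal and uncorrelated with $U$. Also $\nu=\E(U'U^2)>0$, because $U'$ and $U^2$ both increase strictly with $|U|$. By an independent coin toss, let $X=U$ with probability $\rho\in(0,1)$ and $X=\operatorname{sign}(\tau)\tilde WU'$ otherwise. In both arms $X$ is standard normal and has correlation $\rho$ with $U$.

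The normal log-likelihood depends on the data only through the arm proportions and the first two sample moments in each arm. Their population values are those of the NAMI-HTE law with $\rho_0=\rho_1=\rho$. At these values the log-likelihood has a unique, well-separated maximum with nonsingular Hessian. By the implicit function theorem, the estimator is locally a smooth function of the sample moments. It is therefore consistent, and its influence function is the same polynomial as under that normal law. By the preceding proof, this polynomial is
\[
\psi=2\tilde W(U-\rho X)-\frac\tau2(U^2-1).
\]
Under the law constructed here,
\[
\E\psi^2=4(1-\rho^2)+\frac{\tau^2}2+2\tau\rho\,\E(\tilde WXU^2)=V_0+2\rho\{|\tau|(1-\rho)\nu-2\rho\}.
\]
This exceeds $V_0$ for small $\rho$. \qed

\paragraph{Proof of Lemma~\ref{lem:surv}.}
Write $\varphi=\sum\varphi_kH_k(U)$ in \eqref{eq:null} and $J=\sum J_kH_k(U)$. Then $\bphi_k=\varphi_k\mathbf d$ and $\mathbf d^\top\Gamma_k\mathbf d=4e_k$. So \eqref{eq:hermite} equals $4\sum e_k\varphi_k^2$, subject to $\sum J_k\varphi_k=1$, and $V_0=4/\E J^2$. The choice $\varphi_k=J_k/\E J^2$ gives $\Vaug$. The Cauchy--Schwarz inequality gives the minimum $V^\star=4/\sum(J_k^2/e_k)$.

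If $\rho_1=-\rho_0=\rho$, then $e_k=1$ for odd $k$ and $e_k=1-\rho^{2k}$ for even $k$. For the complementary log-log link, $J=-\log\{1-\Phi(U)\}-1$. It increases strictly with $U$, so $p_1>0$. Its even part $-\frac12\log[\Phi(U)\{1-\Phi(U)\}]-1$ is not constant, so $p_k>0$ for some even $k$. For that $k$, $p_k/e_k\to\infty$ as $\rho\to1$. \qed

\end{document}
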